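# The extended weight monoid and the spherical roots of an arbitrary spherical subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avdeev and Gorfinkel computed the spectra of all homogeneous line bundles on a spherical space $G/H$ with $H$ connected and solvable. We give a formula for every spherical subgroup $H$. Earlier general formulas require spherical roots of $G/H$ as input, and Avdeev posed the problem of finding the required simple spherical roots directly from $H$. We solve this problem, and we also obtain an explicit list of all the spherical roots.

## 1. Introduction and results

Let $G$ be a simply connected semisimple complex group. Fix opposite Borel subgroups $B,B^-$, the torus $T=B\cap B^-$, the simple roots $\Pi$, the fundamental weights $\omega_\alpha$, and a Weyl-invariant inner product. Character groups $\mathfrak X(\cdot)$ are written additively, and $\mathfrak X(B)=\mathfrak X(T)$. Let $H\subset G$ be a spherical subgroup, possibly disconnected, and let $\Sigma$ be the set of spherical roots of $X=G/H$.

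A nonzero function $f$ on $G$ has *weight* $(\lambda,\chi)$ if $f(b^{-1}gh)=\lambda(b)\chi(h)f(g)$ for all $b\in B$, $h\in H$. The weights of regular functions form the *extended weight monoid* $\widehat\Lambda^+(G/H)$, which is free. The simple module $V_G(\lambda)$ occurs in the sections of the line bundle attached to $-\chi$ exactly when $(\lambda,\chi)$ is in this monoid, and it then occurs once.

### 1.1. Previous results

* For connected solvable $H$, the generators are given by the main theorem of Avdeev and Gorfinkel [AG]. All spherical subgroups of a Borel subgroup, and their spherical roots, are treated in [A2].
* For reductive $H$, the monoids are known from [Kr, A1] and the spherical roots from [BP].
* For general $H$, Pezzini and van Pruijssen [PvP] compute the monoid from the full Luna datum. Avdeev [A3] computes it from an embedding of $H$ in a parabolic subgroup together with the set $\Pi\cap\Sigma$. He states the direct computation of $\Pi\cap\Sigma$ as an open problem.
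* There are general procedures for finding $\Sigma$ ([Br], [Lo], [Ti, §24]), but they do not give a formula in terms of the parabolic embedding. Avdeev [A4] gives a recursive degeneration algorithm when $H$ contains the derived group of a Levi subgroup of the parabolic, and asks for a description without degenerations. In 2026 he completed a faster algorithm for $H$ containing the whole Levi subgroup, partly by computer [A5].

Theorems A and B below apply to every $H$ and use no spherical roots as input.

### 1.2. The input

Choose $P$ minimal among the parabolic subgroups containing $H$. The image of $H$ in $P/P_u$ lies in no proper parabolic subgroup, so it is reductive by the Borel–Tits theorem. After conjugation,
$$P=L\ltimes P_u\supset B^-,\qquad T\subset L,\qquad H=K\ltimes H_u,\qquad K\subset L,\qquad H_u\subset P_u .$$
Let $\Pi_L$ be the set of simple roots of $L$. The group $\bar H=KP_u$ is spherical in $G$, so $K$ is spherical in $L$. We may therefore assume that $(B\cap L)K$ is open in $L$. Then $B\bar H$ is open in $G$. We identify $\mathfrak X(H)=\mathfrak X(K)=\mathfrak X(\bar H)$.

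**The reductive part.** Since $(V_G(\lambda)^*)^{P_u}=V_L(\lambda)^*$, we have
$$\widehat\Lambda^+(G/\bar H)=\{(\lambda,\chi):\ \lambda\text{ is dominant for }G,\ V_L(\lambda)^*\text{ has a $K$-eigenvector of weight }\chi\}.$$
This monoid is known from the reductive case. Call its free generators *old*. Let $\bar d(\alpha)$ be the sum of $\langle\lambda,\alpha^\vee\rangle$ over the old generators $(\lambda,\chi)$, and put
$$\Pi_i=\{\alpha\in\Pi:\bar d(\alpha)=i\}.$$
For $\alpha\notin\Pi_L$, the only old generator involving $\omega_\alpha$ is $(\omega_\alpha,-\omega_\alpha|_K)$. Thus $\Pi\setminus\Pi_L\subset\Pi_1$.

**The unipotent part.** Let $Z$ be the connected centre of $L$, and let $Z_0$ be the identity component of the stabilizer of $\mathfrak h_u$ in $Z$. Put
$$A=B\cap K=B\cap\bar H,\qquad \hat A=AZ_0,\qquad V=\mathfrak p_u/\mathfrak h_u .$$
Identify $V$ with a $KZ_0$-stable complement to $\mathfrak h_u$ in $\mathfrak p_u$, chosen one step at a time along the lower central series. Then $v\mapsto\exp(v)H_u$ is a $KZ_0$-equivariant isomorphism $V\to P_u/H_u=\bar H/H$, because the Campbell–Hausdorff formula is unitriangular for that series (cf. [Mo, Lemma 1.4]). Hence $X$ has the open subset
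$$X_0=B\bar H/H\simeq B\times_A V, \tag{1}$$
and $A$ has an open orbit in $V$.

Let $F_1,\dots,F_m$ be the irreducible $A^0$-semi-invariant polynomials on $V$, up to scalars. Their $A^0$-weights are linearly independent, since there is an open orbit. Commutators in $B$ are unipotent, so $\hat A$ fixes every character of $A^0$. Therefore each $F_j$ is $\hat A$-semi-invariant:
$$F_j(a^{-1}v)=\theta_j(a)F_j(v),\qquad\theta_j\in\mathfrak X(\hat A).$$
The $\theta_j$ are the basic weights of a spherical module, and such weights are tabulated; see [A3, §3] and [K2]. Define
$$E=\Big\{\mu\in\mathfrak X(T)_{\mathbb Q}:\ \mu|_{\hat A}=\sum_j n_j(\mu)\,\theta_j\ \text{ in }\mathfrak X(\hat A)_{\mathbb Q}\text{ for some }n_j(\mu)\in\mathbb Q\Big\}.$$
The numbers $n_j(\mu)$ are unique.

### 1.3. The monoid

Call $\alpha\in\Pi_1\cap E$ *critical* if all of the following hold:

* $\alpha$ is a long root in a component of the Dynkin diagram that has a multiple bond, say with long end $\beta$ and short end $\gamma$;
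* $\beta\in\Pi_L$;
* every simple root on the path from $\alpha$ to $\gamma$, including $\gamma$, lies in $E$.

There are no critical roots if $G$ is simply laced or if $P=B^-$.

For $\alpha\in\Pi_1\setminus\Pi_L$, let $\xi_\alpha$ be a root vector $e_{-\alpha}$. For $\alpha\in\Pi_1\cap\Pi_L$, let $\xi_\alpha$ be a nilpotent element of $\mathfrak k\cap(\mathfrak b+\mathfrak g_{-\alpha})$ outside $\mathfrak b$. Fix $v$ in the open $A$-orbit of $V$, put $\mathfrak a_0=\{y\in\mathfrak a: d\theta_j(y)=0\text{ for all }j\}$, and consider the linear condition
$$\xi_\alpha\notin\mathfrak a_0+e^{\operatorname{ad}v}\,\mathfrak h. \tag{T}$$
Lemma 7 shows that $\xi_\alpha$ exists and that (T) does not depend on the choices. Let $R$ be the set obtained from $\Pi_1\cap E$ by deleting the critical roots that fail (T).

**Theorem A.** *We have $R=\Pi_1\cap\Sigma$. The monoid $\widehat\Lambda^+(G/H)$ is freely generated by the old generators and the pairs $(\lambda_j,\chi_j)$, $1\le j\le m$, where*
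$$\lambda_j=\sum_{\alpha\in\Pi_0}\langle\theta_j,\alpha^\vee\rangle\,\omega_\alpha+\sum_{\alpha\in R,\ n_j(\alpha)>0}\omega_\alpha$$
*and $\chi_j$ is the unique character of $H$ with $\chi_j|_A=\theta_j|_A-\lambda_j|_A$.*

Here $\langle\theta_j,\alpha^\vee\rangle$ is computed with any extension of $\theta_j|_A$ to $B$. For $\alpha\in\Pi_0$ the choice does not matter.

If $P=B^-$, then $R=\Pi\cap E$, and the generators are $(\omega_\alpha,-\omega_\alpha|_K)$ and $(\lambda_j,\theta_j|_K-\lambda_j|_K)$. For connected $H$ these are the generators of [AG], after conjugation by the longest Weyl element.

Condition (T) cannot be replaced by a rule involving only $L,K,Z_0$ and the module $V$. Example 2 gives two subgroups for which these data agree and the monoids differ.

### 1.4. The spherical roots

Let $d(\alpha)$ be the sum of $\langle\lambda,\alpha^\vee\rangle$ over all free generators of $\widehat\Lambda^+(G/H)$. Theorem A computes it. Put $\Pi^p=\{\alpha:d(\alpha)=0\}$.

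A *positive node* of a vector $\sigma$ is a simple root $\alpha$ with $(\alpha,\sigma)>0$. In the table below, the support of $\sigma$ is numbered as in Bourbaki. For $\mathsf D_3=\mathsf A_3$, the root $\alpha_1$ is the middle node.

| Row | Support | $\sigma$ | $\operatorname{Supp}\sigma\setminus\Pi^p$ | Positive nodes |
|---|---|---|---|---|
| 1 | $\mathsf A_1\times\mathsf A_1$ | $\alpha+\alpha'$ | $\{\alpha,\alpha'\}$ | $\alpha,\alpha'$ |
| 2 | $\mathsf A_n$, $n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\{\alpha_1,\alpha_n\}$ | $\alpha_1,\alpha_n$ |
| 3 | $\mathsf B_n$, $n\ge2$ | $\alpha_1+\dots+\alpha_n$ | $\{\alpha_1\}$ or $\{\alpha_1,\alpha_n\}$ | $\alpha_1$ |
| 4 | $\mathsf C_n$, $n\ge3$ | $\alpha_1+2\alpha_2+\dots+2\alpha_{n-1}+\alpha_n$ | $\{\alpha_2\}$ or $\{\alpha_1,\alpha_2\}$ | $\alpha_2$ |
| 5 | $\mathsf D_n$, $n\ge3$ | $2\alpha_1+\dots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n$ | $\{\alpha_1\}$ | $\alpha_1$ |
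| 6 | $\mathsf B_3$ | $\alpha_1+2\alpha_2+3\alpha_3$ | $\{\alpha_3\}$ | $\alpha_3$ |
| 7 | $\mathsf F_4$ | $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ | $\{\alpha_4\}$ | $\alpha_4$ |
| 8 | $\mathsf G_2$ | $2\alpha_1+\alpha_2$ | $\{\alpha_1\}$ | $\alpha_1$ |
| 9 | $\mathsf G_2$ | $\alpha_1+\alpha_2$ | $\{\alpha_1,\alpha_2\}$ | $\alpha_2$ |

Call $\sigma$ *admissible* if $\sigma\in E$ and it matches a row of the table, including the column for $\Pi^p$. In row 1 we also require $\alpha^\vee=\alpha'^\vee$ on $E$.

**Theorem B.** *The set $\Sigma$ spans $E$. Up to positive factors, its elements are exactly*

1. *the simple roots $\alpha$ with $d(\alpha)=2$;*
2. *the admissible vectors having no positive node $\alpha$ with $d(\alpha)=2$.*

The factors are fixed by primitivity in the lattice (3) below. The colors are then given by (2). So Theorems A and B determine the whole Luna datum of $G/H$.

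**Corollary C.** *If $G$ is simply laced, then $R=\Pi_1\cap E$. Up to positive factors, $\Sigma$ consists of $\Pi\cap E$ and the admissible vectors that are not sums of two elements of $\Pi\cap E$.*

Section 3 follows Avdeev's division of the colors [A3] and Panyushev's lattice formula [Pa]. The main new steps are Proposition 6 and Section 6, which recover spherical roots from their linear span.

## 2. Standard facts

Let $\Lambda$ be the lattice of weights $\mu$ of rational $B$-eigenfunctions $f_\mu$ on $X$. A *color* is a $B$-stable prime divisor $D\subset X$. The colors cover the complement of the open $B$-orbit, since that orbit is affine. Put $\rho_D(\mu)=\operatorname{ord}_Df_\mu$. The spherical roots are the primitive elements $\sigma\in\Lambda$ giving the minimal system of inequalities $\nu(f_\sigma)\le0$ for the cone of $G$-invariant valuations $\nu$.

We use four published facts.

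**(F1)** [AG, Theorem 2 and Remark 2]. Let $f_D\in\mathbb C[G]$ be the equation of the preimage of $D$. The weights $\Omega_D=(\lambda_D,\chi_D)$ of the $f_D$ freely generate $\widehat\Lambda^+(G/H)$. Factoring $f_\mu$ gives
$$(\mu,0)=\sum_D\rho_D(\mu)\,\Omega_D\qquad(\mu\in\Lambda). \tag{2}$$
In particular, $\Lambda\perp\Pi^p$. We say that $\alpha$ *moves* $D$ if $\langle\lambda_D,\alpha^\vee\rangle>0$. Every color is moved by some simple root.

**(F2)** [Lu, §2], [Ti, §§30.10–30.11, Lemma 30.24].

* If $\alpha\in\Pi\cap\Sigma$, then $\alpha$ moves two colors. For both, $\langle\lambda_D,\alpha^\vee\rangle=1$ and $\rho_D(\alpha)=1$.
* If $2\alpha\in\Sigma$, then $\alpha$ moves one color, with $\langle\lambda_D,\alpha^\vee\rangle=2$.
* Otherwise no multiple of $\alpha$ is in $\Sigma$, and $d(\alpha)\le1$.

Moreover, if $D$ is moved by an element of $\Pi\cap\Sigma$, and $\sigma\in\Sigma$ satisfies $\rho_D(\sigma)>0$, then $\sigma$ is a simple root moving $D$.

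**(F3)** The elements of $\Sigma$ are linearly independent, and distinct ones have inner product $\le0$ [Br]. Each is a positive multiple of a simple root or of a vector matching a row of the table. In row 1, $\alpha^\vee=\alpha'^\vee$ on $\Lambda$. These last statements are the rank one classification and Luna's axioms (S) and (Σ2); see [Lu, §§1–2], [Ti, §30.11].

**(F4)** [BrP, §5], [K1, §6], [Ti, §21]. The group $N_G(H)/H$ is diagonalizable. Acting on the right, $N_G(H)^0$ multiplies each $f_\mu$ by a character. This character is trivial if and only if $\mu\in\mathbb Q\Sigma$.

We also use the following elementary fact.

**(∗)** Vectors in an open half-space with pairwise inner products $\le0$ are linearly independent.

**Lemma 1.** *If $\sigma\in\Sigma$ and $\rho_D(\sigma)>0$, then a positive node of $\sigma$ moves $D$. In particular, $\alpha\in\Pi\cap\Sigma$ moves $D$ if and only if $\rho_D(\alpha)>0$.*

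*Proof.* Choose $\delta\in\Pi$ moving $D$. If $\delta\in\Sigma$, apply the last assertion of (F2). Otherwise $\delta$ moves only $D$, and (2) gives $\langle\sigma,\delta^\vee\rangle=\rho_D(\sigma)\langle\lambda_D,\delta^\vee\rangle>0$. The second statement follows from the first and (F2). ∎

## 3. The colors and the span of the spherical roots

**Lemma 2.** *(a) $N_G(H)^0=H^0Z_0$. (b) A character of $H$ that is trivial on $A$ is trivial.*

For (a), compare [A4, Proposition 3.23].

*Proof.* The centralizer of $K$ in $L$ is reductive. Each of its cocharacters is central in $L$, for otherwise $K$ would lie in a proper parabolic subgroup of $L$. Hence $\mathfrak l^K=\mathfrak z$. Also $V^K=0$, since a nonzero $K$-invariant linear function on $V$ would prevent an open $A$-orbit. Hence $\mathfrak p_u^K\subset\mathfrak h_u$.

(a) The connected group $N=N_G(H)^0$ preserves each color. So every regular function having a weight is a right $N$-eigenvector. Apply this to the weights $(\omega_\alpha,-\omega_\alpha|_K)$ with $\alpha\notin\Pi_L$. It follows that $N$ fixes the lowest weight line of each such $V_G(\omega_\alpha)^*$, and so $N\subset P$.

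By (F4), $K$ acts trivially on $\mathfrak n/\mathfrak h$. Therefore
$$\mathfrak n=\mathfrak h+\mathfrak n^K\subset\mathfrak h+\mathfrak p^K\subset\mathfrak h+\mathfrak z .$$
The algebra $\mathfrak n\cap\mathfrak z$ normalizes $\mathfrak h\cap\mathfrak p_u=\mathfrak h_u$, so it lies in $\mathfrak z_0$. Conversely, $Z_0$ normalizes $H$.

(b) Let $\chi$ be such a character. The $K$-invariant linear form $d\chi$ on $\mathfrak k$ vanishes on $\mathfrak k^K=\mathfrak k\cap\mathfrak z\subset\mathfrak a$. Hence $d\chi=0$, and $\chi$ has finite order. The function $b\bar h\mapsto\chi(\bar h)$ is well defined and regular on the irreducible open set $B\bar H$. It takes finitely many values, so it is constant. ∎

The map $X\to G/\bar H$ is a fibration with fibre $V$. So the colors of $X$ that miss $X_0$ are the preimages of the colors of $G/\bar H$. We call them *old*; their weights are the old generators. By (1), the remaining colors are the closures $D_j$ of $B\times_A\{F_j=0\}$. From now on, $f_j$ and $(\lambda_j,\chi_j)$ denote the equation and the weight of $D_j$.

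By (1), rational $B$-eigenfunctions on $X$ of weight $\mu$ correspond to rational $A$-eigenfunctions on $V$ of weight $\mu|_A$. The latter are scalar multiples of Laurent monomials in the $F_j$. Thus
$$\Lambda=\Big\{\mu\in\mathfrak X(T):\mu|_A\in\sum_j\mathbb Z\,\theta_j|_A\Big\},\qquad \mu|_A=\sum_j\rho_{D_j}(\mu)\,\theta_j|_A. \tag{3}$$

**Proposition 3.** *We have $\mathbb Q\Sigma=E$, and $\rho_{D_j}=n_j$ on $\Lambda\cap E$.*

*Proof.* Formula (3) gives $E\subset\mathbb Q\Lambda$ and the second assertion. Let $\mu\in\Lambda$ and $k_j=\rho_{D_j}(\mu)$. Up to a scalar, $f_\mu(\exp w)=\prod_j F_j(w)^{k_j}$ for $w\in V$. For $z\in Z_0$ we get
$$f_\mu(\exp(w)z)=\mu(z)^{-1}f_\mu(\exp(z^{-1}w))=\mu(z)^{-1}\prod_j\theta_j(z)^{k_j}\cdot f_\mu(\exp w).$$
By (F4) and Lemma 2(a), $\mu\in\mathbb Q\Sigma$ if and only if $\mu=\sum k_j\theta_j$ on the torus $Z_0$. The same equality holds on $A$ by (3), so this condition is equivalent to $\mu\in E$. ∎

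**Proposition 4.** *The description of the generators in Theorem A is correct if $R$ is replaced by $\Pi_1\cap\Sigma$.*

*Proof.* Every character of $A$ factors through its image in the torus $B/B_u$, so it extends to $B$. Let $\mu_j$ be any extension of $\theta_j|_A$. By (2) and (3),
$$(\mu_j,0)=(\lambda_j,\chi_j)+\sum_{D\text{ old}}\rho_D(\mu_j)\,\Omega_D. \tag{4}$$
For old $D$ we have $f_D(e)\neq0$. The identity $f_D(a^{-1}ea)=f_D(e)$ therefore gives $\lambda_D+\chi_D=0$ on $A$. Hence (4) yields
$$\lambda_j|_A+\chi_j|_A=\theta_j|_A. \tag{5}$$
By Lemma 2(b), this determines $\chi_j$ from $\lambda_j$. It remains to find each coefficient $\langle\lambda_j,\alpha^\vee\rangle$.

If $\bar d(\alpha)=0$, then (4) gives $\langle\lambda_j,\alpha^\vee\rangle=\langle\mu_j,\alpha^\vee\rangle$.

If $\bar d(\alpha)=2$, the coefficient is zero, because $d(\alpha)\le2$.

If $\bar d(\alpha)=1$, then $\alpha$ moves an old color with coefficient $1$, so $2\alpha\notin\Sigma$. By (F2), the coefficient in $\lambda_j$ is zero unless $\alpha\in\Sigma$. For $\alpha\in\Sigma$, Lemma 1 and Proposition 3 show that it is $1$ if $n_j(\alpha)>0$, and $0$ otherwise. ∎

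## 4. Simple roots in the span

We first prove a standard property of the morphism $X\to G/P$.

**Lemma 5.** *For each $\sigma\in\Sigma$ there is a color $D$, not pulled back from $G/P$, with $\rho_D(\sigma)>0$.*

*Proof.* Take an equivariant completion $X'$ of $X$, and let $Y$ be the normalization of the closure of $X$ in $X'\times G/P$. The map $\varphi:Y\to G/P$ has complete fibres. They are irreducible, because $Y$ is irreducible and $P$ is connected.

The function $f_\sigma^{-1}$ has no pole along a $G$-stable prime divisor of $Y$. If the lemma fails, this function is therefore regular over the open $B$-orbit of $G/P$. It is then constant on the fibres of $\varphi$ over that orbit. It is also invariant under $B_u$, which is transitive on the orbit. So it is constant, contradicting $\sigma\ne0$. ∎

**Proposition 6.** *Let $\alpha\in\Pi\cap E$ and suppose $d(\alpha)\neq2$. Then $\alpha$ is long, in a component with a multiple bond. If $\beta$ and $\gamma$ are the long and short ends of this bond, then the path from $\alpha$ to $\gamma$ lies in $E$, and $\beta\in\Pi_L$.*

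*Proof.* Mark a simple bond between $\delta$ and $\delta'$ in the Dynkin diagram if a multiple of $\delta+\delta'$ belongs to $\Sigma$. Let $\Gamma$ be the set of nodes reachable from $\alpha$ along marked bonds. Let $\Sigma_\Gamma\subset\Sigma$ be the set of spherical roots corresponding to these bonds. The Dynkin diagram is a forest, so $|\Sigma_\Gamma|=|\Gamma|-1$.

If one end of a marked bond lies in $E$, so does the other. Thus $\Gamma\subset E$.

No $\delta\in\Gamma$ is proportional to a spherical root. For $\delta=\alpha$ this is the hypothesis. Any other $\delta$ is a positive node of an element of $\Sigma_\Gamma$, and the assertion follows from the inner product inequality in (F3).

The set $(\Sigma\setminus\Sigma_\Gamma)\cup\Gamma$ therefore consists of $|\Sigma|+1$ vectors in $E$, and $\dim E=|\Sigma|$. These vectors are nonzero nonnegative combinations of simple roots. By (∗), two of them have positive inner product. The two cannot both lie in $\Sigma$, nor both in $\Pi$. So some $\beta\in\Gamma$ is a positive node of some $\tau\in\Sigma\setminus\Sigma_\Gamma$.

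By the preceding, $\tau$ is not a multiple of a simple root. Since $\beta\in E$ and $E\perp\Pi^p$, the node $\beta$ has no neighbour in $\Pi^p$. The table leaves four possibilities for $\tau$: row 1, row 2 with $n=2$, row 3 with $n=2$, and row 9.

Row 1 is impossible: it would give $\beta^\vee=\beta'^\vee$ on $E$ for a simple root $\beta'\perp\beta$, which fails at $\beta\in E$. Row 2 with $n=2$ would give $\tau\in\Sigma_\Gamma$.

Thus $\tau$ is a multiple of $\beta+\gamma$, where $\beta$ and $\gamma$ are the long and short ends of a multiple bond. It follows that $\gamma\in E$. The path from $\alpha$ to $\beta$ lies in $\Gamma\subset E$ and consists of simple bonds, so $\alpha$ is long.

Finally, Lemma 5 gives a color $D$, not pulled back from $G/P$, with $\rho_D(\tau)>0$. The only positive node of $\tau$ is $\beta$, so $\beta$ moves $D$ by Lemma 1. If $\beta\notin\Pi_L$, then $\beta$ also moves a color pulled back from $G/P$. By (F2) this forces $\beta\in\Sigma$, which was excluded. ∎

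## 5. The linear test and the proof of Theorem A

**Lemma 7.** *Let $\alpha\in\Pi_1$. The element $\xi_\alpha$ exists, and (T) holds if and only if $\alpha\in\Sigma$.*

*Proof.* We use the usual reduction to a projective line. Let $P_\alpha$ be the parabolic subgroup with Lie algebra $\mathfrak b+\mathfrak g_{-\alpha}$. If $f$ is regular of weight $(\lambda,\chi)$ and $g\in G$, then $p\mapsto f(pg)$ is a section of a line bundle of degree $\langle\lambda,\alpha^\vee\rangle$ on $\mathbb P^1=B\backslash P_\alpha$.

Let $\bar D$ be the old color moved by $\alpha$. Take $g=e$. The section given by $f_{\bar D}$ has a single zero, say $\infty=Bp_\infty$. The sections given by the other old colors are nonzero and of degree $0$. Hence
$$B\backslash(P_\alpha\cap B\bar H)=\mathbb P^1\setminus\{\infty\}=\mathbb A^1 .$$
So $M=\bar H\cap P_\alpha$ acts transitively on this affine line, and its image in the affine group contains the translations. By Jordan decomposition, $\mathfrak m$ contains a nilpotent element outside $\mathfrak b$. Every such element generates the translations.

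If $\alpha\notin\Pi_L$, then $e_{-\alpha}$ is such an element. If $\alpha\in\Pi_L$, then $\mathfrak m=\mathfrak k\cap(\mathfrak b+\mathfrak g_{-\alpha})$. Thus $\xi=\xi_\alpha$ exists, and $t\mapsto B\exp(t\xi)$ is an isomorphism onto $\mathbb A^1$.

Put $u=\exp v$. The set $BuH$ is open in $G$, hence so is $P_\alpha uH$, and $f_j(u)\ne0$. Since $u\in\bar H$, the zero set of $f_{\bar D}$ in $P_\alpha uH$ is exactly $Bp_\infty uH$. So $Bp_\infty uH/H$ is dense in $\bar D$. As $D_j\neq\bar D$, we get $f_j(p_\infty u)\ne0$.

All zeros of the section $p\mapsto f_j(pu)$ therefore lie in $\mathbb A^1$. Consequently the polynomial
$$q_j(t)=f_j(\exp(t\xi)u)$$
has degree exactly $\langle\lambda_j,\alpha^\vee\rangle$, which is $0$ or $1$. By (F2), $\alpha\in\Sigma$ if and only if $q_j'(0)\ne0$ for some $j$.

The $A$-orbit of $uH$ is open in $\bar H/H$. So we can write $\xi=y+\operatorname{Ad}(u)x$ with $y\in\mathfrak a$ and $x\in\mathfrak h$. Regard $\chi_j$ as a character of $\bar H$. Since $\xi$ is nilpotent, $0=d\chi_j(\xi)=d\chi_j(y)+d\chi_j(x)$. Using (5), we obtain
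$$q_j'(0)=\big(-d\lambda_j(y)+d\chi_j(x)\big)f_j(u)=-d\theta_j(y)\,f_j(u).$$
This holds for every such decomposition of $\xi$. So all $q_j'(0)$ vanish exactly when $\xi\in\mathfrak a_0+\operatorname{Ad}(u)\mathfrak h$. ∎

At the point $v$ of $\bar H/H\simeq V$, the elements $\xi$ and $y$ define the same tangent vector. So (T) says that some $F_j$ has nonzero derivative along $\xi_\alpha$ at $v$.

**Proof of Theorem A.** A root in $\Pi_1\cap\Sigma$ lies in $E$ by Proposition 3 and satisfies (T) by Lemma 7. Hence it lies in $R$.

Conversely, let $\alpha\in R$. If $\alpha$ is critical, then $\alpha\in\Sigma$ by Lemma 7. If it is not critical, then $d(\alpha)=2$ by Proposition 6. Since $\alpha$ moves an old color with coefficient $1$, (F2) gives $\alpha\in\Sigma$.

Thus $R=\Pi_1\cap\Sigma$, and Proposition 4 completes the proof. ∎

## 6. Proof of Theorem B

The next lemma is analogous to Knop's analysis of angles between spherical roots [K3, §4]. We need it for vectors not yet known to be spherical roots, so we prove it directly.

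**Lemma 8.** *Distinct admissible vectors $\sigma,\tau$ satisfy $(\sigma,\tau)\le0$.*

*Proof.* Suppose $(\sigma,\tau)>0$. Put $I=\operatorname{Supp}\sigma$ and $J=\operatorname{Supp}\tau$. Then $I$ contains a positive node of $\tau$, and $J$ contains a positive node of $\sigma$. Both vectors are orthogonal to $\Pi^p$.

*Row 1.* Suppose $\sigma=\alpha+\alpha'$ is in row 1. Since $\langle\tau,\alpha^\vee\rangle=\langle\tau,\alpha'^\vee\rangle$, both $\alpha$ and $\alpha'$ are positive nodes of $\tau$. As $\tau\neq\sigma$, the vector $\tau$ is in row 2 with $n\ge3$. Then $\alpha$ has a neighbour in $\Pi^p$, contradicting $\sigma\perp\Pi^p$. By symmetry, we may now assume that $I$ and $J$ are connected.

*The shape of the overlap.* A vector in the table is determined by its support and $\Pi^p$, so $I\neq J$. In particular, neither support has type $\mathsf G_2$. We may assume $J\not\subset I$.

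A node of $J\setminus I$ adjacent to $I$ has negative inner product with $\sigma$, so it is not in $\Pi^p$. Let $\delta$ be such a node, and let $\alpha\in I$ be a positive node of $\tau$. The table gives $J\setminus\Pi^p=\{\alpha,\delta\}$, and one of the following holds:

* $\tau$ is in row 2 or 3, and $(\alpha,\delta)=(\alpha_1,\alpha_n)$, after reversing the numbering in row 2 if necessary;
* $\tau$ is in row 4, and $(\alpha,\delta)=(\alpha_2,\alpha_1)$.

In each case $\delta$ is an end of $J$. It is the only node of $J\setminus I$ adjacent to $I$, so $I\cap J=J\setminus\{\delta\}$. The only node of $I\cap J$ outside $\Pi^p$ is $\alpha$. Hence $\alpha$ is also a positive node of $\sigma$.

If $I\subset J$, then $I\setminus\Pi^p=\{\alpha\}$. Moreover, either $I$ has type $\mathsf A$ and $\alpha$ is an end, or $I$ has type $\mathsf C$ (possibly $\mathsf C_2$) and $\alpha$ is the short end. The table has no such entry.

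So $I\not\subset J$, and the same description applies to $\sigma$, with the same node $\alpha$. In particular, $\sigma$ is in one of rows 2–4, and $\langle\sigma,\alpha^\vee\rangle=1$.

*The inner product.* Let $\delta'$ be the neighbour of $\delta$ in $J$. In all three rows, $(\delta,\delta')=-(\alpha,\alpha)/2$ and $\delta$ has coefficient $1$ in $\tau$. Writing coefficients as subscripts, we obtain
$$0<(\sigma,\tau)=\tau_\alpha\,(\sigma,\alpha)+(\sigma,\delta)\le\tfrac12(\alpha,\alpha)\,(\tau_\alpha-\sigma_{\delta'}).$$
Since $\sigma_{\delta'}\ge1$, this forces $\tau_\alpha=2$. So $\tau$ is in row 4, $\delta'=\alpha$, and $\sigma_\alpha=1$. Exchanging $\sigma$ and $\tau$ gives $\sigma_\alpha=2$, a contradiction. ∎

**Proof of Theorem B.** Proposition 3 gives $\mathbb Q\Sigma=E$. By (F2), a simple root $\alpha$ is proportional to a spherical root exactly when $d(\alpha)=2$. By (F3), every other spherical root is a multiple of an admissible vector. This vector has no positive node with $d=2$, because distinct spherical roots have inner product $\le0$.

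Conversely, let $\sigma$ be admissible with no such positive node. Suppose that no multiple of $\sigma$ is in $\Sigma$. Then $(\sigma,\tau)\le0$ for every $\tau\in\Sigma$: this is the hypothesis if $\tau$ is a multiple of a simple root, and Lemma 8 otherwise. By (∗), the set $\Sigma\cup\{\sigma\}$ is linearly independent. This contradicts $\sigma\in E=\mathbb Q\Sigma$. ∎

**Proof of Corollary C.** There are no critical roots. By Proposition 6, $d(\alpha)=2$ if and only if $\alpha\in E$.

Let $\sigma$ be admissible, with a positive node in $E$. That node has no neighbour in $\Pi^p$, and row 1 is excluded as in Proposition 6. So $\sigma$ is in row 2 with $n=2$, and both of its nodes lie in $E$. Conversely, a sum of two elements of $\Pi\cap E$ has a positive node in $E$. Now apply Theorem B. ∎

## 7. Examples

**Example 1: a family outside the class of [A4, A5].** Let $G=\mathrm{SL}_{2n+2}$ with $n\ge2$, and write $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $0\le i\le2n$. Take
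$$\Pi_L=\{\alpha_1,\dots,\alpha_{2n-1}\},\qquad K=Z\cdot\mathrm{Sp}_{2n},\qquad\mathfrak h_u=\bigoplus_{i=1}^{2n}\mathfrak g_{\varepsilon_i-\varepsilon_0},$$
where the symplectic form pairs the coordinates $2j-1$ and $2j$.

The old generators have highest weights $\omega_0,\omega_2,\dots,\omega_{2n}$. The group $A=\hat A$ is the product of $Z$ and a Borel subgroup of $(\mathrm{SL}_2)^n$. The basic weights, indexed from $0$, are the restrictions of
$$\theta_0=\varepsilon_0-\varepsilon_{2n+1},\qquad\theta_j=\varepsilon_{2j-1}-\varepsilon_{2n+1}\quad(1\le j\le n).$$
Hence $E=\{\sum x_i\varepsilon_i:\sum x_i=0,\ x_2+x_4+\dots+x_{2n}=0\}$. The only simple root in $E$ is $\alpha_0=\theta_0-\theta_1$. We obtain
$$\lambda_0=\omega_0,\qquad\lambda_j=\omega_{2j-1}\quad(1\le j\le n),\qquad\Sigma=\{\alpha_0\}\cup\{\alpha_i+\alpha_{i+1}:1\le i\le2n-1\}.$$

**Example 2: the test (T) is needed.** Let $G=\mathrm{Spin}_7$ and $\Pi_L=\{\alpha_2\}$. Let $K$ be the identity component of the kernel of the character $\alpha_1-\alpha_3$ of $L$. Let $W_{ab}\subset\mathfrak p_u$ be the sum of the spaces $\mathfrak g_{-\delta}$ for which $\delta$ has coefficients $a,b$ at $\alpha_1,\alpha_3$. Then
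$$\mathfrak p_u=(W_{10}\oplus W_{01})\oplus(W_{11}\oplus W_{02})\oplus W_{12}.$$
As $K$-modules, $W_{10}\simeq W_{01}$ have dimension $2$, and $W_{11}\simeq W_{02}$ have dimension $1$.

Let $\Delta$ be the graph of a $K$-isomorphism $W_{01}\to W_{10}$. Then $[\Delta,\Delta]$ is a line projecting onto $W_{02}$. Let $\ell\subset W_{11}\oplus W_{02}$ be a line different from both summands. Define $H_1$ and $H_2$, both with Levi subgroup $K$, by
$$(\mathfrak h_1)_u=\Delta\oplus[\Delta,\Delta]\oplus W_{12},\qquad(\mathfrak h_2)_u=W_{10}\oplus\ell\oplus W_{12}.$$

In both cases $Z_0=(Z\cap K)^0$ and $V\simeq W_{01}\oplus W_{02}$. The group $A$ has an open orbit in $V$, so both subgroups are spherical. The functions $F_1,F_2$ are linear, with weights $\theta_1=(\alpha_2+\alpha_3)|_A$ and $\theta_2=(\alpha_2+2\alpha_3)|_A$. Thus
$$E=\mathfrak X(T)_{\mathbb Q},\qquad\alpha_1|_A=\alpha_3|_A=\theta_2-\theta_1 .$$
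The short root $\alpha_3$ lies in $R$, and $\alpha_1$ is critical.

For $H_1$, take $V=W_{10}\oplus W_{11}$, which is an abelian subalgebra. The element $e_{-\alpha_1}$ acts on it by a translation that changes neither $F_1$ nor $F_2$. So (T) fails.

For $H_2$, take $V=W_{01}\oplus W_{02}$ and $v=e_{-\alpha_2-\alpha_3}+e_{-\alpha_2-2\alpha_3}$. Since $e_{-\alpha_1}\in\mathfrak h_2$,
$$\exp(te_{-\alpha_1})\exp(v)H_2=\exp\big(v+t[e_{-\alpha_1},v]\big)H_2 .$$
Modulo $W_{12}$, the bracket is a nonzero element of $W_{11}$, so it is not in $\ell$. Hence $F_2$ has nonzero derivative, and (T) holds.

Theorems A and B now give:

| | $\lambda_1$ | $\lambda_2$ | $\Sigma$ |
|---|---|---|---|
| $H_1$ | $\omega_2$ | $\omega_3$ | $\alpha_1+\alpha_2,\ \alpha_2+\alpha_3,\ \alpha_3$ |
| $H_2$ | $\omega_2$ | $\omega_1+\omega_3$ | $\alpha_1,\ \alpha_2+\alpha_3,\ \alpha_3$ |

So the exception in Proposition 6 does occur, and the data $(L,K,Z_0,V)$ alone do not determine the monoid.
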